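\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\FC}{\mathbb{T}}
\newcommand{\IS}{\mathbb{I}}

\title{Time--Space Tradeoffs for Matroid Horn Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matroid Horn functions are the Horn functions whose closure operators come from matroids. Their prime implicates correspond to circuits and their characteristic models to hyperplanes. Both families can be generated from an oracle in incremental polynomial time, by algorithms that store everything they have produced.

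We prove that no algorithm generates the circuits, or the hyperplanes, of a matroid given by an independence, rank or closure oracle with polynomial delay in polynomial space. In fact, either the delay or the space must be exponential in the number $n$ of elements. The result is unconditional and also covers randomized algorithms. It follows from the tradeoff $T\cdot(S+n)\geq N^{3/2}/n^{O(1)}$ between the total time $T$, the space $S$ and the number $N$ of circuits, valid for $S$ up to about $\sqrt{N}$. The same tradeoff holds for writing down any CNF representation of a matroid Horn function. On the positive side, we show that polynomial space suffices to generate the circuits of every matroid in incremental quasi-polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

This paper is about the amount of memory that is needed to list the circuits of a matroid or, in the language of Horn logic, the prime implicates of a matroid Horn function.

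B\'erczi, Boros and Makino~\cite{BBM1} introduced hypergraph Horn functions as a common generalization of matroids and equivalence relations, and showed that their implicate sets can be generated with polynomial delay. The members of this class that come from matroids are studied in~\cite{BBM2}. The families that describe a Horn function economically, its irredundant CNFs and its characteristic models, are harder to generate than the implicate sets. Babin~\cite{Babin} recently proved that neither can be computed from the other in output-polynomial time unless $\mathrm{P}=\mathrm{NP}$. Zhu~\cite{Zhu} proved the same kind of hardness for generating the maximal nontrivial true sets of a hypergraph Horn function.

Matroids are the classical case in which these generation problems are tractable. Seymour~\cite{Seymour94} and Khachiyan, Boros, Elbassioni, Gurvich and Makino~\cite{KBEGM} showed that the hyperplanes and the circuits of a matroid given by an oracle can be generated in incremental polynomial time. Their algorithms work by saturation: they keep all solutions found so far and combine them to obtain a new one. Both the delay and the space may therefore be exponential. Much better is possible for graphs, where cycles~\cite{RT75} and minimal cuts~\cite{TSOA80} can be listed with polynomial delay in polynomial space. The same is true for the bases, the flats and the implicate sets of every matroid. To the best of our knowledge, it has been open whether circuits and hyperplanes admit such an algorithm. We refer to~\cite{CS,MS,Strozecki} for discussions of the delay and the memory of saturation algorithms.

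We show that they do not. Every algorithm that generates the circuits of $n$-element matroids from an oracle with delay $D$ in $S$ bits of memory satisfies
\[
D\cdot(S+n)~=~\Omega\big(2^{n/16}/n^4\big)
\]
for all $n$ divisible by $16$. No complexity assumption is used. The bound holds for randomized algorithms, and it holds even after an unlimited preprocessing whose result fits in the memory. It is derived from a time--space tradeoff which shows that, in polynomial space, listing $N$ circuits may take $N^{3/2}/n^{O(1)}$ steps. The tradeoff also applies to hyperplanes, and to the computation of an arbitrary CNF of a matroid Horn function.

A lower bound of this kind cannot be obtained by counting oracle calls alone, because saturation needs only $O(n)$ calls per circuit. We construct instead matroids that have a few circuits which are expensive to locate, and many circuits which are assembled from two expensive ones. An algorithm that cannot remember the expensive circuits has to search for them again and again. Hiding a circuit-hyperplane from an oracle is a classical idea~\cite{RW80,Seymour81,JK82}, and cutting a computation into blocks is the method of Borodin and Cook~\cite{BC82}, see also~\cite{Beame91}. The point of our construction is that the total number of circuits is close to the cost of a \emph{single} search, so that repeated searches cannot be charged to the output.

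We complement the lower bound by an algorithm that works in polynomial space and produces the first $\ell$ circuits of any matroid in $(n\ell)^{O(\log n)}$ time. It is a recursion in the manner of Savitch~\cite{Savitch}, based on a way of splitting a circuit into two smaller circuits of minors.

Let us also say what we do not prove. Our lower bound concerns matroids given by an oracle. It says nothing about binary matroids given by a matrix, and it does not exclude polynomial delay with exponential memory. Whether output-polynomial time is possible in polynomial space remains open as well.
\medskip

The paper is organized as follows. Section~\ref{sec:preliminaries} collects definitions and describes the model of computation. The hard matroids are constructed in Section~\ref{sec:family}, and the tradeoff is proved in Section~\ref{sec:tradeoff}. Section~\ref{sec:algorithms} contains the upper bounds, and the last section lists some open problems.

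\section{Preliminaries}
\label{sec:preliminaries}

We write $[t]=\{1,\dots,t\}$, and abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ by $X+v$ and $X-v$.

\paragraph{Horn functions.}
A Boolean function $h$ on a set $V$ of $n$ variables is viewed as a map $h:2^V\to\{0,1\}$. A set $Y$ is a \emph{true set} if $h(Y)=1$, and a \emph{false set} otherwise. For $v\notin B$, the \emph{definite Horn clause} $B\to v$ is false exactly on the sets that contain $B$ but not $v$. If $h$ is a conjunction of such clauses, then every $Y\subseteq V$ lies in a unique smallest true set $\FC_h(Y)$, its \emph{closure}. The clause $B\to v$ is an \emph{implicate} of $h$ if $v\in\FC_h(B)$, and it is \emph{prime} if $B$ is minimal with this property. A \emph{key} is a set whose closure is $V$.

Following~\cite{BBM1}, a set $I$ is an \emph{implicate set} if $(I-v)\to v$ is an implicate for all $v\in I$. The largest implicate set contained in $Y$ is the \emph{core} $\IS_h(Y)$. A function is \emph{hypergraph Horn} if it is represented by
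\[
\Phi_\cH~=~\bigwedge_{H\in\cH}\ \bigwedge_{v\in H}\big((H-v)\to v\big)
\]
for some $\cH\subseteq 2^V$. It is \emph{matroid Horn} if $\cH$ can be chosen as the family of circuits of a matroid.

\paragraph{Matroids.}
We follow Oxley~\cite{Oxley}. The rank function of a matroid $\bM$ is denoted by $r_\bM$, and the \emph{nullity} of $Y$ is $|Y|-r_\bM(Y)$. A set $Y$ is a flat if and only if no circuit $C$ satisfies $|C\setminus Y|=1$. The hyperplanes of the dual matroid $\bM^*$ are the complements of the circuits of $\bM$. The two languages are connected by the following lemma.

\begin{lemma}[\cite{BBM2}]\label{l-dictionary}
Let $\cC$ be the family of circuits of a matroid $\bM$, and let $h=\Phi_\cC$.
\begin{enumerate}[label={\rm (\alph*)}]\itemsep0em
\item The true sets of $h$ are the flats of $\bM$, and its minimal keys are the bases.
\item The prime implicates of $h$ are the clauses $(C-v)\to v$ with $v\in C\in\cC$.
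\item The maximal true sets of $h$ other than $V$ are the hyperplanes of $\bM$. These are also the characteristic models of $h$.
\item $\FC_h(Y)=\{v\in V\mid r_\bM(Y+v)=r_\bM(Y)\}$ and $\IS_h(Y)=\{v\in Y\mid r_\bM(Y-v)=r_\bM(Y)\}$.\hfill$\Box$
\end{enumerate}
\end{lemma}

We use two standard constructions. The first one is the \emph{relaxation} of a \emph{circuit-hyperplane}, that is, of a set that is both a circuit and a hyperplane.

\begin{lemma}[see {\cite[Section 1.5]{Oxley}}]\label{l-relax}
Let $X$ be a circuit-hyperplane of $\bM$. Declaring $X$ to be an additional basis yields a matroid. Its circuits are the circuits of $\bM$ other than $X$, together with the sets $X+v$ for $v\notin X$. The rank of $X$ increases by one, and all other ranks are unchanged.\hfill$\Box$
\end{lemma}

By the last statement, the other circuit-hyperplanes of $\bM$ remain circuit-hyperplanes. Hence any family of them can be relaxed one after the other.

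For the second construction, let $\bM_1$ and $\bM_2$ be matroids on $E_1+w$ and $E_2+w$, where $E_1\cap E_2=\emptyset$ and $w$ is neither a loop nor a coloop in either matroid. Their \emph{$2$-sum} is the matroid on $E_1\cup E_2$ whose circuits are the circuits of $\bM_1$ and $\bM_2$ that avoid $w$, and the sets $(C_1\cup C_2)-w$ where $C_i$ is a circuit of $\bM_i$ containing $w$, see~\cite[Section 7.1]{Oxley}.

\begin{lemma}\label{l-2sum}
Let $Z_i\subseteq E_i$ for $i=1,2$. The rank of $Z_1\cup Z_2$ in the $2$-sum is $r_{\bM_1}(Z_1)+r_{\bM_2}(Z_2)-1$ if $Z_i$ spans $w$ in $\bM_i$ for both $i$, and it is $r_{\bM_1}(Z_1)+r_{\bM_2}(Z_2)$ otherwise.
\end{lemma}
\begin{proof}
Let $I_i$ be a maximal independent subset of $Z_i$ in $\bM_i$. Then $I_1\cup I_2$ spans $Z_1\cup Z_2$ in the $2$-sum. It contains exactly one circuit if both $I_1+w$ and $I_2+w$ are dependent, and none otherwise.
\end{proof}

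\paragraph{Oracles and programs.}
For the lower bound we grant the algorithm a strong oracle. A \emph{query} is a set $Y\subseteq V$, and the answer consists of the numbers
\[
r_\bM(Y)\qquad\text{and}\qquad r_\bM(Y\triangle\{v\})\ \text{ for all } v\in V.
\]
One query thus reveals the rank of $Y$ and whether $Y$ is independent. By Lemma~\ref{l-dictionary} it also reveals $h(Y)$, $\FC_h(Y)$ and $\IS_h(Y)$. Our upper bounds use independence tests only.

A \emph{program} of \emph{length} $T$ and \emph{space} $S$ has a memory whose content is a string $z\in\{0,1\}^S$. For every step $t\in[T]$ and every content $z$, it specifies a set $Y\subseteq V$ and whether $Y$ is queried or output. It also specifies the new content as an arbitrary function of $t$, $z$ and, in the case of a query, the answer. We allow the initial content to depend on the matroid in an arbitrary way. A \emph{randomized program} is a probability distribution on programs of length $T$ and space $S$.

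This is the usual branching program model. An oracle algorithm that runs for at most $T$ steps gives a program of length $T$ once its random bits are fixed; a step that neither queries nor outputs is regarded as a query to $\emptyset$. The space of an algorithm is the number of bits of its whole working memory, including a buffer for the set being written. Its \emph{delay} is the largest number of steps before the first output, between two consecutive outputs, or after the last output.

\section{A family of matroid Horn functions}
\label{sec:family}

Throughout this section and the next one, $k\geq 8$ is an integer and
\[
m=2^{k-1},\qquad n=16k.
\]
We start from a binary matroid that has about $m^2$ circuit-hyperplanes, while only about $km$ of its circuits contain a distinguished element $w$.

Consider the vector space over $\mathrm{GF}(2)$ with basis $p,q,\alpha_1,\dots,\alpha_{k-1},\beta_1,\dots,\beta_{k-1}$, and put
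\[
\alpha_k=q+\sum_{i<k}\alpha_i,\qquad \beta_k=q+\sum_{i<k}\beta_i.
\]
Define the vectors
\[
w=q,\qquad a_i^j=\alpha_i+jp,\qquad b_i^j=\beta_i+jp\qquad(i\in[k],\ j\in\{0,1\}).
\]
We call $A=\{a_i^j\}$ and $B=\{b_i^j\}$ the two \emph{sides}, and we let $\bG$ be the binary matroid on $E+w$, where $E=A\cup B$. Its rank is $2k$. The pairs $\{a_i^0,a_i^1\}$ and $\{b_i^0,b_i^1\}$ are the \emph{legs}. A \emph{selection} of a side consists of one element from each of its $k$ legs. It is \emph{even} or \emph{odd} according to the parity of the sum of its upper indices. Each side has $m$ even and $m$ odd selections.

\begin{lemma}\label{l-circuits}
The circuits of $\bG$ are the following sets:
\begin{enumerate}[label={\rm (\alph*)}]\itemsep0em
\item\label{c:a} the union of two legs;
\item\label{c:b} $P\cup Q$, where $P$ and $Q$ are selections of $A$ and $B$ of the same parity;
\item\label{c:c} $P+w$, where $P$ is an even selection of a side;
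\item\label{c:d} $(P\cup L)+w$, where $P$ is an odd selection of a side and $L$ is a leg of the other side.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be a nonempty set of elements with sum zero. The coefficients of $\alpha_1,\dots,\alpha_{k-1}$ show that the intersections of $Z$ with the legs of $A$ all have the same parity. Thus $Z\cap A$ is either a selection or a union of legs, and the same holds for $Z\cap B$. The sum of a leg is $p$, that of an even selection is $q$, and that of an odd selection is $p+q$.

If $Z$ contains no selection, then $w\notin Z$ and $Z$ is the union of an even number of legs. If $Z$ contains a selection of exactly one side, then $w\in Z$, and the number of legs in $Z$ has the parity of that selection. If $Z$ contains selections of both sides, then $w\notin Z$ and the two selections have the same parity. In each case $Z$ contains one of the listed sets. These sets have sum zero, and none of them contains another.
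\end{proof}

Let $\Omega$ be the family of the sets $P\cup Q$ where $P$ and $Q$ are \emph{odd} selections of $A$ and $B$. Note that $|\Omega|=m^2$ and that no member of $\Omega$ contains $w$.

\begin{lemma}\label{l-omega}
Every $X\in\Omega$ is a circuit-hyperplane of $\bG$.
\end{lemma}
\begin{proof}
The set $X$ is a circuit of size $2k$, so its rank is $2k-1$. To see that it is a flat, we check that $|C\setminus X|\geq2$ for every circuit $C\neq X$. Every leg and every even selection has an element outside $X$, and $w\notin X$. This settles the types \ref{c:a}, \ref{c:c} and \ref{c:d}, and also type \ref{c:b} with even selections. The remaining circuits belong to $\Omega$, and two distinct odd selections of a side differ in at least two legs.
\end{proof}

For $\Lambda\subseteq\Omega$, let $\bG_\Lambda$ be obtained from $\bG$ by relaxing all members of $\Lambda$. By Lemma~\ref{l-relax},
\begin{equation}\label{e-rank}
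r_{\bG_\Lambda}(Z)=\begin{cases}r_\bG(Z)+1&\text{if }Z\in\Lambda,\\ r_\bG(Z)&\text{otherwise,}\end{cases}
\end{equation}
and every $X\in\Lambda$ gives rise to exactly one new circuit through $w$, namely $X+w$.

Now take two disjoint copies $E_1,E_2$ of $E$, with the corresponding copies $\Omega_1,\Omega_2$ of $\Omega$, and let $\Lambda_i\subseteq\Omega_i$. Let $\bH$ be the $2$-sum of $\bG_{\Lambda_1}$ and $\bG_{\Lambda_2}$ along $w$. Finally, replace every element of $\bH$ by two \emph{twins} in series. That is, let $\bM(\Lambda_1,\Lambda_2)$ be the matroid on
\[
V=(E_1\cup E_2)\times\{1,2\}
\]
whose circuits are the sets $C\times\{1,2\}$ for the circuits $C$ of $\bH$. We have $|V|=n$. The last operation is needed only for the statement about arbitrary CNFs.

For $X_1\in\Lambda_1$ and $X_2\in\Lambda_2$, the set
\[
C(X_1,X_2)=(X_1\cup X_2)\times\{1,2\}
\]
is a circuit of $\bM(\Lambda_1,\Lambda_2)$. We call these circuits \emph{hidden}. Our family of instances is
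\[
\cF_k=\big\{\bM(\Lambda_1,\Lambda_2)\ \big|\ m/2\leq|\Lambda_i|\leq 2m\text{ for }i=1,2\big\}.
\]
The next three lemmas state all that we need to know about it.

\begin{lemma}\label{l-count}
A matroid in $\cF_k$ has at least $m^2/4$ hidden circuits, and at most $n^2m^2$ circuits in total.
\end{lemma}
\begin{proof}
The number of hidden circuits is $|\Lambda_1|\cdot|\Lambda_2|$. By Lemmas~\ref{l-relax} and~\ref{l-circuits}, the number of circuits of $\bG_{\Lambda_i}$ containing $w$ is
\[
2m+2km+|\Lambda_i|~\leq~2(k+2)m,
\]
and the number of those avoiding $w$ is at most
\[
\binom{2k}{2}+2m^2+2k|\Lambda_i|~\leq~2(m+k)^2~\leq~8m^2.
\]
Hence the $2$-sum has at most $4(k+2)^2m^2+16m^2\leq n^2m^2$ circuits.
\end{proof}

We describe $(\Lambda_1,\Lambda_2)$ by $2m^2$ \emph{indicator bits} $\xi_X$, one for each $X\in\Omega_1\cup\Omega_2$, where $\xi_X=1$ if and only if $X\in\Lambda_1\cup\Lambda_2$.

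\begin{lemma}\label{l-local}
For every $Y\subseteq V$ there is a set of at most $n+2$ indicator bits, depending only on $Y$, whose values determine the answer to the query $Y$ in $\bM=\bM(\Lambda_1,\Lambda_2)$. Moreover, $r_\bM(V)$ does not depend on $\Lambda_1$ and $\Lambda_2$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of those elements of $E_1\cup E_2$ both of whose twins belong to $Y$, and put $Z_i=Z\cap E_i$. The nullity of a set is the least number of elements meeting all circuits contained in it. Therefore the nullity of $Y$ in $\bM$ equals that of $Z$ in $\bH$. By Lemma~\ref{l-2sum}, the latter is determined by $Z$ and the ranks of $Z_i$ and $Z_i+w$ in $\bG_{\Lambda_i}$ for $i=1,2$. By~\eqref{e-rank}, the rank of $Z_i+w$ does not depend on $\Lambda_i$. The rank of $Z_i$ depends only on $\xi_{Z_i}$, and on no bit at all if $Z_i\notin\Omega_i$. So two bits determine $r_\bM(Y)$, and no bit is needed for $Y=V$.

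Replacing $Y$ by $Y\triangle\{v\}$ changes at most one of $Z_1$ and $Z_2$. Thus each of the $n$ further ranks involves at most one further bit.
\end{proof}

\begin{lemma}\label{l-cnf}
Let $\cC$ be the family of circuits of $\bM(\Lambda_1,\Lambda_2)$, and let $\Psi$ be any CNF representing $\Phi_\cC$. For all $v\in C\in\cC$, some clause of $\Psi$ has exactly $C-v$ as its set of negated variables.
\end{lemma}
\begin{proof}
We first show that a false set $Y\subseteq C$ satisfies $|C\setminus Y|=1$. Indeed, $C'\setminus Y=\{u\}$ holds for some circuit $C'$. The twin of $u$ belongs to $C'$, hence to $Y\subseteq C$. Thus $u\in C$, which gives $C'\subseteq C$ and so $C'=C$.

Since $C-v$ is a false set, it falsifies a clause of $\Psi$. The set $Y$ of negated variables of this clause is contained in $C-v$, and it falsifies the clause, too. By the previous paragraph, $Y=C-v$.
\end{proof}

\section{The time--space tradeoff}
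\label{sec:tradeoff}

We say that a program \emph{reveals} a circuit $C$ if it outputs $C$, or $C-v$ for some $v\in C$. Nothing is required of its other outputs; they may be repeated or wrong. Our main theorem is the following.

\begin{theorem}\label{t-MAIN}
Consider a randomized program of length $T$ and space $S$, where $S+n\leq m$. Suppose that, for every matroid in $\cF_k$, it reveals all circuits with probability at least $1/2$. Then
\[
T~>~\frac{m^3}{24(n+2)(S+n)}.
\]
\end{theorem}

By Lemma~\ref{l-count}, the number $N$ of circuits of a matroid in $\cF_k$ satisfies $m^2/4\leq N\leq n^2m^2$. So the theorem says that $T\cdot(S+n)\geq N^{3/2}/n^{O(1)}$ as long as $S$ is below about $\sqrt N$. Its consequences for generation problems are summarized next.

\begin{corollary}\label{c-MAIN}
Let a matroid Horn function $h$ on $n$ variables be given by the oracle of Section~\ref{sec:preliminaries}, where $n$ is divisible by $16$. Algorithms may be randomized and may fail with probability $1/2$.
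\begin{enumerate}[label={\rm (\roman*)}]\itemsep0em
\item\label{m:i} If an algorithm generates the circuits of the matroid, the prime implicates of $h$, or the hyperplanes of the matroid with delay $D(n)$ in space $S(n)$, then
\[
D(n)\cdot(S(n)+n)=\Omega\big(2^{n/16}/n^4\big).
\]
In particular, none of these families can be generated with polynomial delay in polynomial space.
\item\label{m:ii} Let $\varepsilon>0$. No algorithm using space $2^{o(n)}$ generates one of these families in total time $L^{3/2-\varepsilon}n^{O(1)}$, where $L\geq1$ bounds the size of the family.
\item\label{m:iii} The same holds for computing an arbitrary CNF of $h$, where $L\geq1$ bounds the minimum number of clauses in such a CNF.
\end{enumerate}
\end{corollary}

The theorem is proved by choosing the instance at random. In what follows, the indicator bits are independent and each of them is $1$ with probability $1/m$. We begin with the observation that adaptivity does not help in finding the ones among them.

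\begin{lemma}\label{l-search}
Let $s\geq 1$ be an integer. Consider a deterministic procedure that inspects at most $sm/6$ indicator bits, choosing each of them on the basis of the values seen earlier. The probability that it finds at least $s$ distinct bits equal to $1$ is at most $2^{-s}$.
\end{lemma}
\begin{proof}
Put $Q=\lfloor sm/6\rfloor$. Record the value of every bit when it is inspected for the first time, and extend the record to length $Q$ by fresh bits with the same distribution. Given the earlier entries, each entry is $1$ with probability $1/m$. Hence the probability of at least $s$ ones is at most
\[
\binom{Q}{s}m^{-s}~\leq~\left(\frac{\mathrm{e}Q}{sm}\right)^s~\leq~\left(\frac{\mathrm e}{6}\right)^s~\leq~2^{-s}.\qedhere
\]
\end{proof}

Let us now set
\[
s=S+n,\qquad \tau=\left\lfloor\frac{sm}{6(n+2)}\right\rfloor,\qquad J=\left\lfloor\frac{m^2}{s^2}\right\rfloor .
\]
Since $n\leq s\leq m$, both $\tau$ and $J$ are at least $1$. Each of them is therefore at least half of the corresponding fraction, and we get
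\begin{equation}\label{e-Jtau}
J\tau~\geq~\frac{m^3}{24(n+2)s}.
\end{equation}

\begin{lemma}\label{l-block}
Fix a deterministic program, a block of $\tau$ consecutive steps, and a memory content $z$. Run these steps on $\bM(\Lambda_1,\Lambda_2)$ starting from $z$. The probability that they reveal at least $s^2/4$ distinct hidden circuits is at most $2^{-s}$.
\end{lemma}
\begin{proof}
We simulate the block by a procedure that inspects indicator bits. When the program queries a set, the procedure inspects the at most $n+2$ bits given by Lemma~\ref{l-local}, and computes the answer. When the program outputs a set $Y$, let $X_i$ consist of the elements of $E_i$ having at least one twin in $Y$. The procedure then inspects $\xi_{X_i}$ for each $i\in\{1,2\}$ with $X_i\in\Omega_i$. Altogether it inspects at most $(n+2)\tau\leq sm/6$ bits.

Suppose that it finds $s_i$ members of $\Lambda_i$, where $s_1+s_2<s$. An output that reveals the hidden circuit $C(X_1,X_2)$ contains at least one twin of each element of $X_1\cup X_2$, and nothing else. It therefore makes the procedure find both $X_1$ and $X_2$. Consequently at most $s_1s_2<s^2/4$ hidden circuits are revealed. By Lemma~\ref{l-search}, we have $s_1+s_2\geq s$ with probability at most $2^{-s}$.
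\end{proof}

We can now complete the proofs of the two main statements.

\begin{proof}[\textbf{Proof of Theorem~\ref{t-MAIN}}]
By~\eqref{e-Jtau}, it is enough to derive a contradiction from $T\leq J\tau$. After adding idle steps, we may assume that $T=J\tau$.

Fix a deterministic program in the support of the randomized one, and cut its steps into $J$ blocks of length $\tau$. Call $(\Lambda_1,\Lambda_2)$ \emph{lucky} if some block, started from some memory content, reveals at least $s^2/4$ hidden circuits. By Lemma~\ref{l-block} and the union bound, the probability of being lucky is at most
\[
J\cdot2^S\cdot2^{-s}~\leq~m^2\,2^{-n}~\leq~2^{-14k}.
\]
If $(\Lambda_1,\Lambda_2)$ is not lucky, then the actual run reveals fewer than $Js^2/4\leq m^2/4$ hidden circuits, whatever the initial content of the memory is. By Lemma~\ref{l-count}, these are not all the hidden circuits if the matroid belongs to $\cF_k$. Averaging over the deterministic programs, we conclude that the event
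\begin{center}
``the matroid belongs to $\cF_k$ and all of its circuits are revealed''
\end{center}
has probability at most $2^{-14k}$.

On the other hand, $|\Lambda_i|$ has mean $m$ and variance at most $m$. By Chebyshev's inequality, the matroid belongs to $\cF_k$ with probability at least $1-8/m\geq3/4$. By the assumption of the theorem, the above event then has probability at least $3/8$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{c-MAIN}}]
We first turn each algorithm into a program, of the same length and space, that reveals all circuits of the matroids $\bM\in\cF_k$. For circuits there is nothing to do. If the algorithm outputs clauses, we replace each clause by its set of negated variables and apply Lemma~\ref{l-cnf}. If it generates hyperplanes, we run it on $\bM^*$ and complement its outputs. Here we use that
\[
r_{\bM^*}(Y)=|Y|+r_\bM(V\setminus Y)-r_\bM(V),
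\]
where $r_\bM(V)$ is a known constant by Lemma~\ref{l-local}. Thus the query $Y$ to $\bM^*$ is answered by the query $V\setminus Y$ to $\bM$.

By Lemmas~\ref{l-dictionary} and~\ref{l-count}, each of the three families has at most $n^3m^2$ members, and $h$ has a CNF with at most that many clauses.

For \ref{m:i}, recall that $m=2^{n/16-1}$. If $S+n>m$, the claim is trivial. Otherwise the algorithm can be stopped after $T=O(Dn^3m^2)$ steps, and Theorem~\ref{t-MAIN} gives $D(S+n)=\Omega(m/n^4)$.

For \ref{m:ii} and \ref{m:iii}, we may assume that $\varepsilon<1$. We have $S+n=m^{o(1)}$, so the theorem yields $T\geq m^{3-o(1)}$. With $L=n^3m^2$, however, the assumed running time is $m^{3-2\varepsilon+o(1)}$.
\end{proof}

\begin{remark}
On the family $\cF_k$, Theorem~\ref{t-MAIN} is tight up to a polynomial factor in $n$. Each indicator bit can be read by one query. With $S$ bits, where $S$ is at least a suitable multiple of $n$, one can store $\Omega(S/n)$ members of $\Lambda_1$ at a time and scan $\Omega_2$ once for each such batch. This lists the hidden circuits with $O(m^2+nm^3/S)$ queries and outputs. The other circuits need only one scan of $\Omega_1$ and one of $\Omega_2$.
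\end{remark}

\section{Generation algorithms}
\label{sec:algorithms}

In this section we give upper bounds that put Theorem~\ref{t-MAIN} into perspective. Now $\bM$ is an arbitrary matroid on $V=[n]$ with $N$ circuits, and $h$ is its Horn function. Everything that we say about circuits carries over to hyperplanes by duality.

Let us first note that the other natural families cause no difficulty. For disjoint sets $X$ and $Y$, a true set containing $X$ and avoiding $Y$ exists if and only if $\FC_h(X)\cap Y=\emptyset$. Such an implicate set exists if and only if $X\subseteq\IS_h(V\setminus Y)$, see~\cite{BBM1}. Such a minimal key exists if and only if $X$ is independent and $V\setminus Y$ is spanning. Backtracking with these tests lists all three families with polynomial delay in polynomial space.

\subsection{Generation with large memory}

The following known result explains why the space has to appear in a lower bound for circuits. We include the short proof, since the number of oracle calls is what matters here.

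\begin{theorem}[\cite{Seymour94,KBEGM}]\label{t-saturation}
The circuits of $\bM$ can be generated in incremental polynomial time with $O(n)$ independence tests per circuit, by an algorithm that stores the circuits found so far.
\end{theorem}
\begin{proof}
Find a basis $B$, and start with the family $\cC'$ of its fundamental circuits. Suppose that there are distinct $C_1,C_2\in\cC'$ and $u\in C_1\cap C_2$ such that $(C_1\cup C_2)-u$ contains no member of $\cC'$. This set is dependent, so we can find a circuit in it with $O(n)$ tests and add it to $\cC'$. The search for $C_1$, $C_2$ and $u$ does not use the oracle.

When no such triple is left, $\cC'$ is the family of circuits of a matroid $\bM'$, and $B$ is a basis of $\bM'$. Every basis of $\bM'$ spans $\bM$ and has $|B|$ elements, so it is a basis of $\bM$. Hence every circuit of $\bM$ is dependent in $\bM'$, and thus belongs to $\cC'$.
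\end{proof}

\subsection{Generation in polynomial space}

We finally show that the price of polynomial space is at most quasi-polynomial. The algorithm works with the contractions $\bM/X$, whose independence tests are easily simulated by those of $\bM$.

\begin{lemma}\label{l-lift}
For every $X\subseteq V$ there is an injection from the circuits of $\bM/X$ to the circuits of $\bM$ that is computable in polynomial time.
\end{lemma}
\begin{proof}
Fix a maximal independent set $I\subseteq X$, and let $D$ be a circuit of $\bM/X$. The set $I\cup D$ is dependent, while $I\cup(D-u)$ is independent for all $u\in D$. Thus $I\cup D$ contains a unique circuit $C$, and $C\setminus X=D$.
\end{proof}

The recursion rests on the next lemma. It finds a large piece of a given circuit in one of only $n$ minors, and these minors do not depend on the circuit.

\begin{lemma}\label{l-split}
Given $X\subseteq V$ and a circuit $C$ of $\bM/X$ with $|C|\geq2$, one can compute in polynomial time a pair $\sigma(X,C)=(t,P)$ with $t\in[n]$ and $P\subseteq C$ such that
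\begin{enumerate}[label={\rm (\alph*)}]\itemsep0em
\item\label{s:a} $P$ is a circuit of $\bM/(X\cup[t])$,
\item\label{s:b} $C\setminus P$ is a circuit of $\bM/(X\cup P)$, and
\item\label{s:c} both $P$ and $C\setminus P$ have at most $2|C|/3$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\bM_t=\bM/(X\cup[t])$. We construct sets $C=P_0\supseteq P_1\supseteq\cdots$ such that $P_t$ is a circuit of $\bM_t$ and $|P_{t+1}|\geq|P_t|/2$. We stop at the first $t$ with $|P_t|\leq2|C|/3$.

Suppose that $|P_t|>2|C|/3$. Then $|P_t|\geq2$, and $t<n$ because $P_t$ is disjoint from $[t]$. If $t+1\in P_t$, we obtain $P_{t+1}$ by removing this element. Otherwise $P_t$ has nullity $1$ or $2$ in $\bM_{t+1}$, and each of its elements is spanned by the others. If the nullity is $1$, then $P_t$ is a circuit of $\bM_{t+1}$ and we put $P_{t+1}=P_t$. If it is $2$, we find a circuit $D_1\subseteq P_t$ of $\bM_{t+1}$, an element $u\in D_1$, and a circuit $D_2\subseteq P_t-u$. The set $D_1\cup D_2$ has nullity $2$, whereas every proper subset of $P_t$ has nullity at most $1$. Hence $D_1\cup D_2=P_t$, and we let $P_{t+1}$ be the larger of $D_1$ and $D_2$. All choices are made by a fixed deterministic rule.

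The final set $P=P_t$ satisfies \ref{s:a} and $|C|/3<|P|\leq2|C|/3$, which gives \ref{s:c}. Contracting a proper subset of a circuit leaves a circuit, which gives \ref{s:b}.
\end{proof}

In Algorithm~\ref{alg:circuits}, recursive calls return their outputs one at a time. A call is suspended after each output, and it is resumed when the next one is needed.

\begin{algorithm}[ht!]
\caption{\textsc{Circuits}$(X,s)$\label{alg:circuits}}
\begin{algorithmic}[1]
\Statex \textbf{Input}: A set $X\subseteq V$ and an integer $s\geq1$.
\Statex \textbf{Output}: The circuits of $\bM/X$ of size at most $s$, each exactly once.
\State \textbf{output} $\{v\}$ for each loop $v$ of $\bM/X$
\If{$s\geq2$}
\For{$t=1,\dots,n$}
\For{\textbf{each} output $P$ of \textsc{Circuits}$(X\cup[t],\lfloor2s/3\rfloor)$}
\For{\textbf{each} output $R$ of \textsc{Circuits}$(X\cup P,\lfloor2s/3\rfloor)$}
\State $C:=P\cup R$
\If{$|C|\leq s$, $C$ is a circuit of $\bM/X$, and $\sigma(X,C)=(t,P)$}
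\State \textbf{output} $C$
\EndIf
\EndFor
\EndFor
\EndFor
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t-polyspace}
The circuits of a matroid on $n\geq2$ elements can be generated from an independence oracle, without repetition and in polynomial space, so that the first $\ell$ circuits are output within $(n\ell)^{O(\log n)}$ time. The algorithm halts within $(n(N+1))^{O(\log n)}$ time.
\end{theorem}
\begin{proof}
We first analyze Algorithm~\ref{alg:circuits}. By Lemma~\ref{l-split} and induction on $s$, every circuit $C$ of $\bM/X$ with $2\leq|C|\leq s$ is output for exactly one triple $(t,P,R)$, namely the one with $(t,P)=\sigma(X,C)$ and $R=C\setminus P$. Hence the algorithm is correct.

For $s\leq n$ the depth of the recursion is at most $\log_{3/2}n$. Each call has at most two unfinished subcalls at any time, so the number of unfinished calls is $O(2^{\log_{3/2}n})=O(n^2)$. Each of them stores $O(n)$ bits, and thus the space is polynomial.

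As long as no call has produced more than $K$ outputs, the time $f(s)$ spent in a call with parameter $s$ satisfies $f(1)\leq n^{O(1)}$ and
\[
f(s)~\leq~n(K+1)\,f(\lfloor2s/3\rfloor)+K^2n^{O(1)}.
\]
It follows that $f(s)\leq(nK)^{O(\log n)}$ for $s\leq n$.

To obtain the incremental bound, we work in rounds $K=1,2,4,\dots$. In round $K$ we run \textsc{Circuits}$(\emptyset,n)$ silently, until it ends or some call produces its $K$-th output. In the first case this is the last round, and we let $\cL_K$ be the list of all circuits of $\bM$. In the second case, let \textsc{Circuits}$(X,s)$ be that call. We let $\cL_K$ consist of the images of its first $K$ outputs under the injection of Lemma~\ref{l-lift}; these are $K$ distinct circuits of $\bM$.

In both cases $\cL_K$ is not stored. It can be regenerated from the parameters of the call in $(nK)^{O(\log n)}$ time and polynomial space. We output those members of $\cL_K$ that belong to no earlier list, and we test this by regenerating the earlier lists.

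Round $K$ takes $(nK)^{O(\log n)}$ time. When it ends, either all circuits or at least $K$ of them have been output. So the $\ell$-th circuit appears in a round with $K<2\ell$, and the last round has $K\leq2(N+1)$. Since there are $O(n)$ rounds, their parameters fit in polynomial space.
\end{proof}

\section{Conclusions and open problems}

We have seen that the families attached to a matroid Horn function given by an oracle fall into two groups. True sets, implicate sets and minimal keys can be generated with polynomial delay in polynomial space. For prime implicates and characteristic models, that is, for circuits and hyperplanes, either the delay or the space has to be exponential. In polynomial space, the total time needed to list $N$ circuits lies between $N^{3/2}/n^{O(1)}$ and $(nN)^{O(\log n)}$.

We close with three questions. The first one asks to narrow this gap.

\begin{qu}
Can the circuits of a matroid given by an oracle be generated in output-polynomial time and polynomial space?
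\end{qu}

By Theorem~\ref{t-saturation}, a negative answer to the second question cannot come from counting oracle calls.

\begin{qu}
Can they be generated with polynomial delay if the memory is unlimited?
\end{qu}

Finally, a binary matroid can be stored in $O(n^2)$ bits, after which the oracle is no longer needed. Our method therefore does not apply to this class.

\begin{qu}
Can the circuits of a binary matroid be generated with polynomial delay in polynomial space?
\end{qu}

\end{document}
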